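\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\dA}{\mathbb{A}}
\newcommand{\dG}{\mathbb{G}}
\newcommand{\dM}{\mathbb{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\alp}{\mathsf{alph}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\seq}{\mathsf{seq}}
\newcommand{\hgt}{\mathsf{ht}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\CEP}{\mathsf{CEP}}

\begin{document}

\title{Compressed Equations in Graph Groups and the Word Problem for
Outer Automorphism Groups of Special Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
It is shown that every fixed system of equations and inequations over a graph group can be solved in polynomial time when its coefficients are given by straight-line programs. Compressed conjugacy is the case of one particular equation. The result holds for all virtually cospecial groups, and it extends to arbitrarily many equations of bounded length in boundedly many unknowns. As a consequence, the outer automorphism group of every compact special group has a polynomial time word problem. If the graph is part of the input, then a fixed system in two unknowns is already NP-hard.
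\end{abstract}

\section{Introduction}

\emph{Graph groups}, or right-angled Artin groups, owe much of their importance to the \emph{special groups} of Haglund and Wise \cite{HW08}, which embed into them. Fioravanti \cite{Fio26} recently proved that the outer automorphism group $\Out(G)$ of every compact special group $G$ is finitely generated. This raises the question of the complexity of its word problem.

A product of $n$ automorphisms can map a generator to a word of exponential length. Schleimer \cite{Sch08} used the fact that this word has a \emph{straight-line program} (SLP) of size $O(n)$. Deciding whether the product is inner thus means solving equations with SLP-compressed coefficients. Building on \cite{LS07}, Haubold, Lohrey and Mathissen \cite{HLM10} gave polynomial time algorithms for two such problems over a fixed graph group: conjugacy, and simultaneous conjugacy to the tuple of generators. They deduced that $\Out(G)$ has a polynomial time word problem for every graph group $G$, and asked about unrestricted simultaneous conjugacy. They later extended their approach to graph products \cite{HLM12}. Holt, Lohrey and Schleimer \cite{HLS24} solved compressed simultaneous conjugacy in hyperbolic groups in polynomial time.

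These algorithms depend on the form of the conjugacy equation. Arbitrary equations over a fixed graph group can be solved in polynomial space \cite{DM06,DJKT}, but this bound refers to uncompressed coefficients. In this paper we obtain polynomial time, on compressed input, for \emph{every} fixed existential formula. We also replace graph groups by the larger class of virtually cospecial groups. Apart from conjugacy, this covers, for example, deciding whether a compressed element is a commutator, or a value of any other fixed word.

Finite extensions lead to twisted equations, as in the work of Dahmani and Guirardel \cite{DG10} and Diekert and Elder \cite{DE20} on virtually free groups. We first solve twisted equations over words. For this we use Je\.z's recompression method \cite{Jez16}, in the form of a search in a graph of equations \cite{DJP16}. The words are parsed by deterministic coin tossing \cite{CV86,MSU97}. The main point is to keep the graph polynomially small, and here we adapt an argument of Plandowski and Rytter \cite{PR98}. We then pass from words to traces by a factorization that respects all symmetries of the trace monoid. It plays the role of the canonical representatives of Rips and Sela \cite{RS95}. The resulting infinite alphabet is made finite in the spirit of \cite{DL08}.

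\section{Preliminaries}

We write $w[i]$ for the $i$-th letter of a word $w$, and $w[i:j]$ for the factor from position $i$ to position $j$. The word $w$ has \emph{period} $p\geq 1$ if $w[i]=w[i+p]$ whenever both sides are defined.

\subsection{Straight-line programs}

An SLP $\dA$ is an acyclic context-free grammar with one production per nonterminal. It generates a single word $\val(\dA)$. Traces and group elements are given by SLPs for words that represent them. The following tasks take polynomial time.
\begin{enumerate}[(S1)]
\item Compute the length, the letter counts or a given letter of $\val(\dA)$. Compute an SLP for a given factor, the reversal or a homomorphic image. Test two SLPs for equality of their values \cite{Pla94}.
\item Transform a composition system, that is, an SLP in which right-hand sides may contain expressions $B[i:j]$, into an SLP \cite{Hag00}.
\item For a fixed nondeterministic finite automaton, compute an SLP for an accepting run on $\val(\dA)$, if there is one. (Use nonterminals $(p,A,q)$, where $p$ and $q$ are states.)
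\item For $\ell$ given in unary, list the factors of $\val(\dA)$ of length at most $\ell$.
\end{enumerate}
By (S3), an SLP for an element of a fixed finite index subgroup can be rewritten over the generators of this subgroup. By (S3) and B\"uchi's theorem, we can also flag, and hence count, the positions of $\val(\dA)$ that satisfy a fixed first-order formula. The formula may refer to one given position.

\subsection{Trace monoids and graph groups}

Let $I$ be an irreflexive symmetric relation on a finite set $\Sigma$. The \emph{trace monoid} $\dM(\Sigma,I)$ and the \emph{graph group} $\dG(\Sigma,I)$ have the generators $\Sigma$ and the relations $ab=ba$ for $(a,b)\in I$. Letters $a,b$ with $(a,b)\notin I$ are \emph{dependent}. A set of letters is \emph{connected} if it is connected under dependence. The set of letters in a trace $x$ is $\alp(x)$.

We use the following facts from \cite{DR95}. The positions of a trace carry a partial order, generated by the pairs $i<j$ with dependent labels in a representing word. Prefixes correspond to downward closed sets of positions, and factors to convex sets. Trace monoids are cancellative. Two traces are equal if and only if their projections to all pairs of dependent letters are equal. So compressed traces can be compared by (S1). Finally, \emph{Levi's lemma} states that $u_1\cdots u_p=v_1\cdots v_q$ if and only if there are traces $w_{ij}$ such that
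\[
u_i=w_{i1}\cdots w_{iq},\qquad v_j=w_{1j}\cdots w_{pj},
\]
and $\alp(w_{ij})\times\alp(w_{i'j'})\subseteq I$ whenever $i<i'$ and $j>j'$.

Extend $I$ to $\Sigma^{\pm1}$. A trace over $\Sigma^{\pm1}$ is \emph{reduced} if it has no factor $aa^{-1}$. Every element of $\dG(\Sigma,I)$ is represented by a unique reduced trace. An SLP for this trace can be computed in polynomial time from an SLP for the element \cite{LS07}. The reduced traces form a recognizable set, and for reduced $t,t_1,t_2$ we have (see \cite{DM06})
\begin{equation}\label{eq:tripod}
t=t_1t_2 \text{ in } \dG(\Sigma,I)\iff
\exists \text{ traces } p,u,v:\ t_1=up,\ t_2=p^{-1}v,\ t=uv .
\end{equation}

\subsection{Special groups}

A connected nonpositively curved cube complex $\cY$ is \emph{special} if its hyperplanes are embedded and two-sided, and neither directly self-osculate nor inter-osculate. Suppose that $\cY$ is compact and special. Let $\Sigma^{\pm1}$ be its set of oriented hyperplanes, and let $I$ be the crossing relation. Label every oriented edge by its hyperplane. This defines a local isometry from $\cY$ to the Salvetti complex of $\dG(\Sigma,I)$ \cite{HW08}. We need two consequences.
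\begin{enumerate}[(C1)]
\item If two words represent the same trace and one of them labels a path from $p$ to $q$ in $\cY$, then so does the other.
\item The universal cover of $\cY$ embeds as a convex subcomplex into that of the Salvetti complex. So in the universal cover, geodesic edge paths have reduced labels, and the end of a path is determined by its start and by the value of its label in $\dG(\Sigma,I)$.
\end{enumerate}
The group $\pi_1(\cY)$ is called \emph{compact special}. A group is \emph{virtually compact special} if it has a compact special subgroup of finite index. Such groups are linear over $\mathbb{Z}$, because graph groups are \cite{HsW99}.

A group $G$ is \emph{virtually cospecial} if it acts properly and cocompactly by cubical automorphisms on a CAT(0) cube complex $\cX$, and some finite index subgroup $H$ acts freely with $H\backslash\cX$ special. Examples are graph groups, all other compact special groups, right-angled Coxeter groups, and all cocompactly cubulated hyperbolic groups \cite{Ago13}.

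\subsection{Twisted systems}\label{sec:systems}

Fix a finite group $\Pi$ and a homomorphism $\mathrm{sgn}:\Pi\to\{\pm1\}$. A \emph{$\Pi$-monoid} is a monoid on which $\Pi$ acts, with elements of sign $1$ acting as automorphisms and the others as anti-automorphisms. If $\Delta$ is a $\Pi$-set, then $\Delta^*$ is a $\Pi$-monoid. So is $\dM(\Sigma,I)$ if $\Pi$ acts on $\Sigma$ and preserves $I$.

Let $N$ be a finite $\Pi$-monoid. A \emph{system} $\cS$ consists of
\begin{itemize}
\item a finite $\Pi$-set $\Omega$ of variables, with a $\Pi$-subset $\Omega_0$ of \emph{coefficients},
\item an equivariant map $m:\Omega\to N$, and
\item finitely many equations $X=YZ$ with $X,Y,Z\in\Omega$.
\end{itemize}
Let $M$ be a $\Pi$-monoid, $\mu:M\to N$ an equivariant homomorphism, and $c:\Omega_0\to M$ an equivariant map. A \emph{solution} is an equivariant map $\sigma:\Omega\to M$ that extends $c$, satisfies the equations, and has $\mu\sigma=m$.

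Consider a finite conjunction of identities between products of terms $\pi X$, together with conditions on the values $\mu(X)$. It is equivalent to a finite disjunction of systems. To see this, introduce variables for all terms and for all prefixes of both sides of the identities, add a coefficient with value $1$, and try all maps $m$.

Given finitely many recognizable subsets of $\dM(\Sigma,I)$, there is an equivariant homomorphism $\mu$ onto a finite $\Pi$-monoid that recognizes them all and for which $\mu(x)$ determines $\alp(x)$. Indeed, take a finite index congruence with the last two properties and intersect its $\Pi$-translates.

\section{Main results}

Let $G$ be a finitely generated group, and let $\Phi(\bar x,\bar y)$ be a Boolean combination of group equations in two tuples of variables. The \emph{compressed existential problem} $\CEP(G,\Phi)$ is the following.

\medskip\noindent
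INPUT: SLPs for a tuple $\bar g$ of elements of $G$.\\
QUESTION: Is there a tuple $\bar x$ such that $\Phi(\bar x,\bar g)$ holds in $G$?

\begin{theorem}\label{thm:main}
Fix a virtually cospecial group $G$, for instance a graph group, and fix $\Phi$. Then $\CEP(G,\Phi)$ can be solved in deterministic polynomial time. For a positive instance, SLPs for a solution $\bar x$ can be computed in polynomial time.
\end{theorem}
The proof occupies Sections~\ref{sec:blocks}--\ref{sec:groups}. Theorems 1 and 2 of \cite{HLM10} are the cases where $G$ is a graph group and $\Phi$ consists of one, respectively $|\Sigma|$, conjugacy equations. Already for the free group of rank two and the formula $y=1$ the problem is P-complete \cite{Loh06}.

The number of equations need not be fixed.

\begin{theorem}\label{thm:many}
Fix a virtually cospecial group $G$ and numbers $k,d$. Suppose we are given any number of equations
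\[
g_0\,x_{i_1}^{\pm1}\,g_1\cdots x_{i_e}^{\pm1}\,g_e=1\qquad(e\le d)
\]
in the unknowns $x_1,\dots,x_k$, with all $g_j$ given by SLPs. Then we can compute in polynomial time SLPs for an assignment that satisfies as many of the equations as possible. In particular, solvability can be decided in polynomial time.
\end{theorem}

\begin{proof}
Embed $G$ into $\mathsf{GL}_\ell(\mathbb{Z})$. Each equation is equivalent to the vanishing of $\ell^2$ polynomials of degree at most $d$ in the $2k\ell^2$ entries of the matrices $x_i$ and $x_i^{-1}$. All these polynomials lie in a rational vector space of constant dimension $b$. Hence every set of such equations has a subset of size at most $b$ with the same solutions.

Apply Theorem~\ref{thm:main} to every set of at most $b$ input equations, and record a solution whenever there is one. Only finitely many formulas $\Phi$ occur. Every solvable set of input equations is then satisfied by one of the recorded assignments. We test each of these assignments against each equation, again by Theorem~\ref{thm:main}, and return the best one. \qed
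\end{proof}
The case $k=1$, $d=2$ contains the unrestricted simultaneous compressed conjugacy problem.

For outer automorphism groups we do not need an action of the whole group on a cube complex.

\begin{theorem}\label{thm:out}
Let $G$ be virtually compact special. Then every finitely generated subgroup of $\Out(G)$ has a polynomial time word problem. If $G$ is compact special, this holds for $\Out(G)$ itself.
\end{theorem}

\begin{proof}
The second statement follows from the first, because $\Out(G)$ is then finitely generated \cite[Theorem A]{Fio26}. Let $\varphi$ be a product of automorphisms from a fixed finite set. As in \cite{Sch08}, we compute in polynomial time an SLP for $\varphi(g)$, for any fixed $g\in G$. We must decide whether $\varphi$ is inner.

Fix a compact special normal subgroup $H$ of finite index. Its center $Z$ is normal in $G$. As an abelian subgroup of a graph group, $Z$ is free abelian of finite rank. For each $t$ in a transversal of $H$, we look for $h\in H$ such that $\varphi$ is conjugation by $ht$. Write $a_t=tat^{-1}$.

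First we check that $\varphi(b)\in H$ for all generators $b$ of $H$. Using Theorem~\ref{thm:main}, we then solve the equations $hb_th^{-1}=\varphi(b)$ in $H$. The elements $b_t$ generate $H$. So if $h_0$ is a solution, then the set of all solutions is $h_0Z$. It remains to decide whether some $z\in Z$ satisfies
\begin{equation}\label{eq:center}
z\,a_t\,z^{-1}a_t^{-1}=d_a,\qquad\text{where } d_a=h_0^{-1}\varphi(a)\,h_0\,a_t^{-1},
\end{equation}
for all generators $a$ of $G$. The left side is a fixed endomorphism of $Z$, applied to $z$.

In a group that virtually embeds into a graph group, every finitely generated abelian subgroup is a retract of a finite index subgroup \cite[Proposition 1.5 and Corollary 1.6]{Min21}. Fix such a retraction $\psi:G_1\to Z$. We check that $d_a\in G_1\cap H$, compute the coordinates of $\psi(d_a)$ in binary, and test whether $d_a=\psi(d_a)$ in $H$. If a test fails, then $d_a\notin Z$ and \eqref{eq:center} is unsolvable. Otherwise \eqref{eq:center} is an explicit linear system over $\mathbb{Z}$, which can be solved in polynomial time. \qed
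\end{proof}

Unless $\mathrm{P}=\mathrm{NP}$, the formula in Theorem~\ref{thm:main} has to be fixed, since quadratic equations over free groups are NP-hard \cite{KLMT10}. In Section~\ref{sec:uniform} we show that the group has to be fixed as well.

\begin{theorem}\label{thm:hard}
There is a fixed conjunction of equations in two unknowns whose solvability in $\dG(\Sigma,I)$ is NP-hard if the input consists of $(\Sigma,I)$ and the uncompressed coefficients.
\end{theorem}

\section{Cutting words into blocks}\label{sec:blocks}

Put $r=|\Pi|$ and $R=r+3$, and let $n$ be a large integer. In this section the alphabet is a $\Pi$-set whose letters are numbered by integers below $n^2$.

The \emph{gap} $i$ of a word $w$ lies between $w[i]$ and $w[i+1]$. Its \emph{window} is $w[i-r+1:i+r]$. Encode all words in the $\Pi$-orbit of the window by bit strings of a fixed length $O(\log n)$, and let $\gamma_0(i)$ be the least of these strings. For different bit strings $\alpha,\beta$ of equal length, put $\delta(\alpha,\beta)=(p,\alpha[p])$, where $p$ is the first index at which they differ. For $t=0,1$ define
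\[
\gamma_{t+1}(i)=\{\delta(\gamma_t(i),\gamma_t(j))\mid j=i\pm1,\ \gamma_t(j)\ne\gamma_t(i)\},
\]
again encoded by a bit string of fixed length. Then $\gamma_1(i)$ has $O(\log\log n)$ bits, and $\gamma_2$ takes at most $\Lambda=O((\log\log n)^2)$ values. If $\gamma_t(i)\neq\gamma_t(i+1)$, then the pair $\delta(\gamma_t(i),\gamma_t(i+1))$ belongs to $\gamma_{t+1}(i)$ but not to $\gamma_{t+1}(i+1)$. Therefore
\begin{equation}\label{eq:color}
\gamma_2(i)=\gamma_2(i+1)\quad\Longrightarrow\quad\gamma_0(i)=\gamma_0(i+1).
\end{equation}

A gap $i$ is \emph{inner} if $R\le i\le|w|-R$. An inner gap is a \emph{cut} if
\[
\gamma_2(i)<\max\{\gamma_2(i-1),\gamma_2(i+1)\}.
\]
This depends only on the $\Pi$-orbit of $w[i-R+1:i+R]$. Call a word \emph{simple} if it has a period $p\le r+1$. Put $\lambda=2\Lambda+1$ and
\[
L=\lambda(2R+2)=O((\log\log n)^2).
\]
We will use repeatedly that $2^{L^{O(1)}}$ is polynomially bounded in $n$.

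\begin{lemma}\label{lem:cuts}
\begin{enumerate}[(a)]
\item Among any $\lambda$ consecutive inner gaps, at least one is not a cut.
\item If all gaps inside a factor of $w$ are inner gaps of $w$ and none is a cut, then the factor is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise we could start at the middle gap and move $\Lambda$ times to a neighbor with larger $\gamma_2$. This would give $\Lambda+1$ different values.

(b) Adjacent inner gaps that are not cuts have the same value of $\gamma_2$. By \eqref{eq:color}, the windows of all gaps inside the factor lie in one orbit. If there are at most $r$ such gaps, the factor has length at most $r+1$. Otherwise two of the first $r+1$ windows coincide, say at distance $p\le r$. Then this window has period $p$, and so has every word in its orbit. Any two positions of the factor at distance $p$ lie in a common window. So the factor has period $p$. \qed
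\end{proof}

If $w$ has at least two cuts, they factorize it as $w=h\,b_1\cdots b_m\,t$. We call $h$ the \emph{head}, $t$ the \emph{tail}, and the $b_i$ the \emph{blocks} of $w$. The \emph{derived word} $w^\#$ is $b_1\cdots b_m$, read as a word of length $m$ over the alphabet of blocks. If $w$ has at most one cut, put $w^\#=\varepsilon$. We have $(\pi w)^\#=\pi(w^\#)$. By Lemma~\ref{lem:cuts}(b), blocks are simple. Heads, tails and words $w$ with $w^\#=\varepsilon$ are products of $O(1)$ simple words. By Lemma~\ref{lem:cuts}(a),
\begin{equation}\label{eq:shrink}
|w^\#|\le(1-1/\lambda)\,|w| .
\end{equation}

\begin{lemma}\label{lem:derived}
If $x=ywz$ with $|w|\le L$, then $x^\#=y^\#w'z^\#$ with $|w'|\le L$. Here $w'$ lists the occurrences of blocks in $x$ that are not blocks of $y$ or of $z$.
\end{lemma}

\begin{proof}
The cuts of $y$ form an initial part of the sequence of cuts of $x$, and the cuts of $z$ form a final part. The remaining cuts lie among at most $L+2R$ consecutive inner gaps. By Lemma~\ref{lem:cuts}(a), their number is at most $L+2R-\lfloor(L+2R)/\lambda\rfloor\le L-2$. The length of $w'$ exceeds this number by at most one. \qed
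\end{proof}

\section{Compressed word equations}\label{sec:words}

In this section we prove the following result.

\begin{theorem}\label{thm:words}
Fix $\Pi$, $N$ and a system $\cS$. Suppose we are given a finite $\Pi$-set $\Delta$, an equivariant homomorphism $\mu:\Delta^*\to N$, and SLPs for an equivariant map $c:\Omega_0\to\Delta^*$. Then we can decide in polynomial time whether $\cS$ has a solution in $\Delta^*$, and if so, compute SLPs for one.
\end{theorem}

Let $n$ be sufficiently large and at least the size of the input, with the SLPs in Chomsky normal form and without useless nonterminals. Put $c_0=c$ and $\Delta_0=\Delta$. Inductively, number the letters of $\Delta_j$, put $c_{j+1}(C)=c_j(C)^\#$, and let $\Delta_{j+1}$ be the $\Pi$-set of letters in these words. For $a\in\Delta_{j+1}$ let $\tau(a)\in\Delta_j^*$ be the block that $a$ stands for, and put $\mu(a)=\mu(\tau(a))$. By \eqref{eq:shrink}, there is $J=O(\lambda n)$ with $\Delta_J=\emptyset$.

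\begin{lemma}\label{lem:levels}
We have $|\Delta_j|\le nL$. The alphabets $\Delta_j$, the blocks $\tau(a)$, the heads and tails of the words $c_j(C)$, and SLPs for these words can be computed in polynomial time. Here simple words are given by a period and their length.
\end{lemma}

\begin{proof}
We keep the nonterminals of the input, and at step $j$ let each of them generate the $j$-th derived word of its original value. By Lemma~\ref{lem:derived}, this can be done with productions $A\to BwB'$ and $A\to w$, where $|w|\le L$. This bounds $|\Delta_j|$ and the size of the SLPs. To pass from $j$ to $j+1$, process the productions bottom-up and store the first and last cut of each value. For each production only $L+2R$ further gaps have to be tested. This locates the blocks in $w'$, which we extract and compare using (S1). \qed
\end{proof}

We now define a graph. Let $K$ be a sufficiently large constant that depends only on $\Pi$, $N$ and $\cS$. A \emph{state} $s$ of level $j$ consists of
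\begin{itemize}
\item a $\Pi$-subset $\Omega_s\subseteq\Omega$ with an equivariant map $m_s:\Omega_s\to N$,
\item a $\Pi$-set $F_s$ of at most $KL$ \emph{fresh} letters with an equivariant map $\mu:F_s\to N$, and
\item for each equation $e=(X=YZ)$ with $X\in\Omega_s$, a word $w_e$ of length at most $L$ over $\Delta_s=\Delta_j\sqcup F_s$.
\end{itemize}
The fresh letters are numbered consecutively after those of $\Delta_j$. We require the following \emph{covering condition}:
\begin{quote}
There are at most $K$ factors of the words $c_j(C)$, each of length at most $2L+1$, that together contain every letter of $\Delta_j$ occurring in some $w_e$.
\end{quote}
By (S4), there are polynomially many choices for these factors. After that, $2^{L^{O(1)}}$ choices remain. So the states of a level can be listed in polynomial time.

Let $U^s_e$ be the word $Yw_eZ$ with the variables outside $\Omega_s$ deleted. A \emph{solution} of $s$ is an equivariant map $\sigma:\Omega_s\to\Delta_s^*$ such that $\mu\sigma=m_s$, $\sigma(C)=c_j(C)$ for $C\in\Omega_s\cap\Omega_0$, and $\sigma(X)=\sigma(U^s_e)$ for all $e$ as above. The input is a state of level $0$, with $\Omega_s=\Omega$, no fresh letters, and all $w_e$ empty. A state with $\Omega_s=\emptyset$ is \emph{final}. It has the empty solution.

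Let $s$ and $s'$ be states of levels $j$ and $j+1$ with $\Omega_{s'}\subseteq\Omega_s$. Consider equivariant maps $\tau:F_{s'}\to\Delta_s^*$ and $\rho:\Omega_s\to(\Delta_s\cup\Omega)^*$, where
\[
\rho(X)=h_X\,X\,t_X\ \text{ for }X\in\Omega_{s'},\qquad
\rho(X)=h_X\ \text{ for }X\notin\Omega_{s'},
\]
with $h_X,t_X\in\Delta_s^*$. Recall that $\tau$ is already defined on $\Delta_{j+1}$. Extend both maps to homomorphisms, with $\tau$ fixing variables and $\rho$ fixing letters. There is an \emph{edge} $s\to s'$ if such maps exist with the following properties.
\begin{enumerate}[(E1)]
\item $\mu\tau=\mu$ on $F_{s'}$, and $\mu\rho=m_s$ on $\Omega_s$, where $\mu(X)$ stands for $m_{s'}(X)$.
\item Let $C\in\Omega_s\cap\Omega_0$. If $c_{j+1}(C)\ne\varepsilon$, then $C\in\Omega_{s'}$, and $h_C,t_C$ are the head and tail of $c_j(C)$. Otherwise $C\notin\Omega_{s'}$ and $h_C=c_j(C)$.
\item Let $e=(X=YZ)$ with $X\in\Omega_s$. Then $\rho(U^s_e)=h_X\,\tau(U^{s'}_e)\,t_X$ if $X\in\Omega_{s'}$, and $\rho(U^s_e)=h_X$ otherwise.
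\item Each of the words $\tau(f)$ (for $f\in F_{s'}$), $h_X$ and $t_X$ is a product of at most $K$ simple words. With at most $K$ exceptions in total, the letters used in these words belong to $F_s$ or to the orbit of a letter in a word $w_e$ of $s$.
\end{enumerate}
All levels $j\ge J$ have the same states and edges, so we identify them. The resulting graph has polynomial size.

\begin{lemma}\label{lem:edges}
We can decide in polynomial time whether there is an edge $s\to s'$, and if so, compute SLPs for suitable maps $\tau$ and $\rho$.
\end{lemma}

\begin{proof}
Try all of the polynomially many sets of exceptional letters in (E4). Then $O(L)$ letters are available for $O(L)$ unknown simple words. Put $P=(r+1)!$. Every simple word has the form $u^xu'$, where $|u|=P$ and $u'$ is a proper prefix of $u$. Try all $2^{L^{O(1)}}$ choices of the words $u,u'$. Only $O(L)$ exponents $x\in\mathbb{N}$ remain unknown.

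Choose a constant $p$ such that the $p$-th power of every element of $N$ is idempotent. For each exponent, either guess a value below $p$, or guess $x_0$ with $p\le x_0<2p$ and substitute $x=x_0+px'$. Now (E1) can be checked directly.

Equivariance, (E2) and (E3) amount to $L^{O(1)}$ identities between products of $L^{O(1)}$ factors. Each factor is a single symbol or a power $u^x$ with $|u|=P$, where $x$ is unknown or given in binary. The first and last position of a factor are affine functions of the unknowns, with all linear coefficients divisible by $P$. Hence, for each residue $i$ modulo $P$, the positions of the factor that are congruent to $i$ all carry the same known symbol. They form a set $\{i+Py\mid\alpha\le y<\beta\}$, where $\alpha$ and $\beta$ are integer affine functions of the unknowns. An identity holds if and only if both sides have the same length and no two such sets with different symbols intersect. This is a Boolean combination of $L^{O(1)}$ linear inequalities.

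Try all truth values for these inequalities. Each choice gives an integer program in $d=O(L)$ unknowns. Kannan's algorithm \cite{Kan87} decides it, and finds a solution, in time $d^{O(d)}$ times a polynomial in its size. The total time is polynomial in $n$. \qed
\end{proof}

\begin{lemma}\label{lem:sound}
Let $s\to s'$ be an edge and $\sigma'$ a solution of $s'$. Let $\sigma(X)$ be obtained from $\rho(X)$ by substituting $\tau(\sigma'(X))$ for $X$. Then $\sigma$ is a solution of $s$.
\end{lemma}

\begin{proof}
The map $\sigma$ is equivariant. It has the correct $\mu$-values by (E1) and the correct coefficients by (E2). The equations follow by applying the same substitution to (E3). \qed
\end{proof}

The next lemma shows that the covering condition loses no solvable instance.

\begin{lemma}\label{lem:complete}
Let $\sigma$ be a solution of a state $s$. Then there are an edge $s\to s'$ and a solution $\sigma'$ of $s'$ with $|\sigma'(X)|<|\sigma(X)|$ for all $X\in\Omega_{s'}$.
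\end{lemma}

\begin{proof}
Let $s$ have level $j$. Let $\Omega_{s'}$ consist of those $X\in\Omega_s$ with $\sigma(X)^\#\ne\varepsilon$. For these $X$, put $\sigma'(X)=\sigma(X)^\#$ and $m_{s'}(X)=\mu(\sigma'(X))$, and let $h_X,t_X$ be the head and tail of $\sigma(X)$. For the other $X\in\Omega_s$, put $h_X=\sigma(X)$. Give all deleted variables the value $\varepsilon$. For $e=(X=YZ)$ with $X\in\Omega_{s'}$, Lemma~\ref{lem:derived} yields
\begin{equation}\label{eq:next}
\sigma'(X)=\sigma'(Y)\,w'_e\,\sigma'(Z),\qquad|w'_e|\le L .
\end{equation}
If $\tau$ denotes the expansion of blocks, then (E1)--(E3) hold. It remains to change the alphabet so that we obtain a state.

A \emph{place} is a position in one of the words $\sigma'(X)$ or $w'_e$. We \emph{link} corresponding places on the two sides of \eqref{eq:next}. We also link corresponding places of $\sigma'(X)$ and $\sigma'(\pi X)$. Linked places carry letters from the same orbit. Call a place \emph{bound} if a chain of links connects it with a place of a coefficient. Bound places carry letters from $\Delta_{j+1}$.

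We claim that the letters at the bound places of the words $w'_e$ are covered by $O(1)$ factors of the words $c_{j+1}(C)$, each of length at most $2L+1$. Call a place of $\sigma'(X)$ \emph{central} if this word has at least $L$ letters on each side of it. Its \emph{context} is then the factor of length $2L+1$ around it. Places of the words $w'_e$ are not central. Linked central places have contexts in the same orbit.

Follow a chain from a place of some $w'_e$ to a place of a coefficient $C$. If the last place is not central, its letter is among the first or last $L$ letters of $c_{j+1}(C)$. Otherwise let $p$ be the last place of the chain that is not central, and let $p'$ be its successor. The set of coefficient words is $\Pi$-invariant, so the context of $p'$ is a factor of one of them. Links between $\sigma'(X)$ and $\sigma'(\pi X)$ preserve centrality. Moreover, a central place on the right side of \eqref{eq:next} corresponds to a central place on the left side. So $p$ is on the right side and $p'$ on the left side of some equation \eqref{eq:next}. The context of $p'$ lies neither within $\sigma'(Y)$ nor within $\sigma'(Z)$, because $p$ is not central. It is too long to lie within the middle word. Hence it crosses one of the two boundaries between these three factors.

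Now fix such a boundary, and consider all contexts that cross it and are factors of coefficient words. The leftmost and the rightmost of them cover all the others. So we take four contexts for each equation and two factors for each coefficient, and close this collection under $\Pi$. This proves the claim.

At every place that is not bound, replace the letter $b$ by a new copy $b^\circ$. Put $\pi(b^\circ)=(\pi b)^\circ$, $\tau(b^\circ)=\tau(b)$ and $\mu(b^\circ)=\mu(b)$. Linked places are treated alike, so equivariance and \eqref{eq:next} are preserved. The coefficients do not change.

The \emph{type} of a letter is the pair of its stabilizer in $\Pi$ and its $\mu$-value. If $a$ and $b$ have the same type, then $\pi a\mapsto\pi b$ is a well-defined equivariant map that preserves $\mu$. Let $F_{s'}$ consist of the orbits of the copies that occur in the words $w'_e$, together with the orbit of one copy of each further type that occurs. Then $|F_{s'}|=O(L)$. Map all other orbits of copies into $F_{s'}$ as just described. By the claim, we have obtained a state $s'$, and $\sigma'$ has become a solution of it.

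Conditions (E1)--(E3) still hold. For (E4), recall that blocks are simple, and that the $h_X,t_X$ are products of $O(1)$ simple words and so use $O(1)$ different letters. By (E3), the expansion of a letter of $w'_e$ uses only these letters and those of $w_e$. The remaining $O(1)$ orbits in $F_{s'}$ contribute $O(1)$ further letters. Finally, the lengths decrease by \eqref{eq:shrink}. \qed
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:words}.}
We construct the graph by Lemmas~\ref{lem:levels} and~\ref{lem:edges}. By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, the input has a solution if and only if a final state is reachable from it. A shortest path to a final state has polynomial length. Introduce a nonterminal for every letter and every variable of each state on this path. The substitutions from Lemma~\ref{lem:sound} then form SLPs for a solution. \qed

\section{Cutting traces into segments}\label{sec:segments}

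Fix a trace monoid $M=\dM(\Sigma,I)$ with an action of $\Pi$, and a number $k\ge2$. In this section, all traces contain at most $k$ different letters. A trace is \emph{small} if it contains fewer than $k$. The symbols $<$ and $\le$ between positions refer to the partial order of the trace.

A \emph{descent} is a sequence $z_1>z_2>\dots>z_k$ of positions with pairwise different labels, in which each $z_{i+1}$ is the greatest position below $z_i$ with its label. An \emph{ascent} is defined in the same way for the reverse order. A position is a \emph{mark} if it is the last member of a descent or of an ascent. Small traces have no marks. By convexity, a sequence inside a factor is a descent (or ascent) of the factor if and only if it is one of the whole trace.

\begin{lemma}\label{lem:marks}
There is a constant $\kappa$ with the following properties.
\begin{enumerate}[(a)]
\item If $x=uv$, then the marks of $x$ are those of $u$, those of $v$, and at most $\kappa$ additional ones.
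\item A convex set of positions with fewer than $k$ labels contains at most $2\kappa$ marks.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An additional mark is the end of a descent or ascent that meets both $u$ and $v$. By symmetry, consider a descent with $z_i$ in $v$ and $z_{i+1}$ in $u$. Let $B$ be the set of labels of the positions $z\le z_i$ of $v$. The positions of $u$ below $z_i$ form the downward closure of those positions of $u$ whose label depends on a letter of $B$. So $B$ and the label of $z_{i+1}$ determine $z_{i+1}$. The remaining labels then determine $z_k$. This leaves boundedly many possibilities.

(b) Write $x=uzv$, where $z$ is given by the convex set. The trace $z$ has no marks of its own. Now apply (a) twice. \qed
\end{proof}

The \emph{height} of a position $y$ of $x$ is
\[
\hgt_x(y)=|\{\text{marks }p\mid p\le y\}|-|\{\text{marks }p\mid p\ge y\}| .
\]
If $y<y'$, then $\hgt_x(y)\le\hgt_x(y')$, and the inequality is strict if $y$ is a mark. So the nonempty level sets of $\hgt_x$, in increasing order, factorize $x$. We call the factors the \emph{segments} of $x$. Let $\seq(x)$ be their sequence, viewed as a word whose letters are traces. Automorphisms from $\Pi$ preserve heights, and anti-automorphisms negate them. Hence
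\[
\seq(\pi x)=\pi\,\seq(x).
\]

\begin{lemma}\label{lem:short}
Every segment is a product of at most $2k^2$ small traces. From an SLP for the segment, SLPs for these traces can be computed in polynomial time.
\end{lemma}

\begin{proof}
If the segment is small, there is nothing to prove. If its alphabet is disconnected, it is the product of two small projections. Otherwise take any word for it, and repeatedly remove the shortest prefix that contains all $k$ letters. This gives a factorization $f_1\cdots f_t\,g$ in which $g$ is small and each $f_i$ is a small word followed by a letter. Since single letters are small, it suffices to show that $t<k^2$.

By connectedness, every position of $f_i$ is below every position of $f_j$ whenever $j\ge i+k$. Suppose $t\ge k^2$. Start at a position $z_1$ of $f_t$, and descend through the other $k-1$ labels in any order. Each step goes back by at most $k$ factors, so we obtain a descent inside the segment. Then $z_k$ is a mark below $z_1$. Thus these two positions have different heights, a contradiction. \qed
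\end{proof}

\begin{lemma}\label{lem:local}
There is a constant $K_1$ such that for $x=uv$ we can write
\[
\seq(u)=\alpha\,u',\qquad\seq(v)=v'\beta,\qquad\seq(x)=\alpha\,x'\beta
\]
with $|u'|,|v'|,|x'|\le K_1$. The words $u'v'$ and $x'$ have the same product in $M$. From SLPs for $u$ and $v$, SLPs for the letters of $u',v',x'$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Concatenate a word for $u$ and a word for $v$, and number the positions of $x$ accordingly. Let $\nu(i)$ be the number of marks of $x$ among the first $i$ positions. Put $\nu_0=\nu(|u|)$ and $t=2\nu_0-\nu(|x|)$. All implied constants depend only on $k$.

The positions incomparable with a position $y$ form a convex set that misses the label of $y$. By Lemma~\ref{lem:marks}(b), at most $2\kappa$ of them are marks. This gives
\begin{align}
&\hgt_x(y)-t=2(\nu(y)-\nu_0)+O(1),\label{eq:height}\\
&\nu(y')-\nu(y)>4\kappa+1\ \Longrightarrow\ y<y'.\label{eq:far}
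\end{align}
For \eqref{eq:far}, note that some mark between $y$ and $y'$ in the word is comparable with both.

Let $z,z'$ be consecutive members of a descent or ascent. A mark between them in the word is either incomparable with one of them, or strictly between them in the partial order. The positions of the second kind form a convex set that misses the label of $z'$. So $|\nu(z)-\nu(z')|=O(1)$. Consequently, every additional mark $p$ from Lemma~\ref{lem:marks}(a) has $\nu(p)=\nu_0+O(1)$.

Let $T$ be the set of marks of $x$ that are not marks of $u$. It consists of the additional marks and the marks of $v$. Hence $\nu(p)\ge\nu_0-O(1)$ for all $p\in T$. If $y$ is a position of $u$, then all but at most $3\kappa$ elements of $T$ are above $y$. Therefore
\begin{equation}\label{eq:shift}
\hgt_x(y)=\hgt_u(y)-|T|+O(1).
\end{equation}
Now let $y$ be any position of $x$ for which $t-\hgt_x(y)$ exceeds a suitable constant. By \eqref{eq:height} and \eqref{eq:far}, $y$ lies in $u$ and below all of $T$. For such $y$ the error term in \eqref{eq:shift} is zero. So there is a constant $d$ such that, for every $\ell<t-d$, the level set $\hgt_x=\ell$ of $x$ equals the level set $\hgt_u=\ell+|T|$ of $u$. These level sets form $\alpha$. By \eqref{eq:height} and \eqref{eq:shift}, we have $\hgt_u-|T|\le t+O(1)$ on all of $u$. So $u$ has only $O(1)$ other nonempty level sets.

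Symmetrically, after enlarging $d$, the level sets of $x$ above $t+d$ form a suffix $\beta$ of $\seq(v)$ that omits only $O(1)$ letters. At most $2d+1$ level sets of $x$ remain, and they form $x'$. The statement about products follows by cancellation.

It remains to compute these level sets. The partial order is first-order definable in the word, because chains of at most $k+1$ positions suffice to witness $y\le y'$. Hence the marks are first-order definable too. By (S3) we can compute $t$, $|T|$, and the height of any given position in $x$, $u$ or $v$. For each letter $a$, the height is monotone along the occurrences of $a$. So a level set contains an interval of these occurrences, which we find by binary search. Cut the word at the ends of these at most $k$ intervals, and erase from each piece the letters that do not belong to the level set. By (S1), this gives an SLP for the segment. \qed
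\end{proof}

\begin{corollary}\label{cor:seq}
From an SLP for $x$ we can compute in polynomial time a list $D$ of distinct segments, each given by an SLP, and an SLP over $D$ for $\seq(x)$.
\end{corollary}

\begin{proof}
Bring the SLP into Chomsky normal form without useless nonterminals. Apply Lemma~\ref{lem:local} to each production $A\to BC$, always using the original SLPs for $B$ and $C$. It expresses $\seq(\val(A))$ as a prefix of $\seq(\val(B))$, followed by at most $K_1$ explicit letters and a suffix of $\seq(\val(C))$. After identifying equal segments, we have a composition system. Now apply (S2). \qed
\end{proof}

\section{Compressed trace equations}\label{sec:traces}

Fix $M=\dM(\Sigma,I)$ with an action of $\Pi$. Fix also an equivariant homomorphism $\mu$ from $M$ onto a finite $\Pi$-monoid $N$ such that $\mu(x)$ determines $\alp(x)$.

\begin{theorem}\label{thm:traces}
Let $\cS$ be a fixed system. Given SLPs for an equivariant map $c:\Omega_0\to M$, we can decide in polynomial time whether $\cS$ has a solution in $M$, and if so, compute SLPs for one.
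\end{theorem}

\begin{proof}
The map $m$ prescribes the alphabet of every variable. Let the \emph{rank} $k$ of $\cS$ be the largest size of these alphabets. We use induction on $k$. If $k\le1$, then solutions in $M$ are the same as solutions in $\Sigma^*$, and Theorem~\ref{thm:words} applies.

Let $k\ge2$. We may assume that $\mu(c(C))=m(C)$ for all coefficients $C$. By Corollary~\ref{cor:seq}, we compute a $\Pi$-invariant set $D$ of segments and SLPs over $D$ for the words $\seq(c(C))$. Call a trace \emph{short} if it is a product of $2k^2$ small, possibly empty, traces.

Let $K_2$ be a sufficiently large constant. A \emph{guess} consists of a $\Pi$-set $F$ of at most $K_2$ new letters, an equivariant map $\mu:F\to N$, and, for each equation $e$, three words $x_e,y_e,z_e$ of length at most $K_1$ over $\Delta=D\sqcup F$. There are polynomially many guesses. A guess is \emph{successful} if it satisfies the following two conditions.
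\begin{enumerate}[(i)]
\item There are words $A_e,B_e\in\Delta^*$ and an equivariant map $\hat\sigma:\Omega\to\Delta^*$ such that $\mu\hat\sigma=m$, $\hat\sigma(C)=\seq(c(C))$ for all coefficients, and for each $e=(X=YZ)$,
\[
\hat\sigma(Y)=A_e\,y_e,\qquad\hat\sigma(Z)=z_e\,B_e,\qquad\hat\sigma(X)=A_e\,x_e\,B_e .
\]
\item There is an equivariant homomorphism $\theta:\Delta^*\to M$ that maps every letter of $D$ to the segment it denotes and every letter of $F$ to a short trace, such that $\mu\theta=\mu$ and $\theta(y_ez_e)=\theta(x_e)$ for all $e$.
\end{enumerate}
For a successful guess, $\theta\hat\sigma$ is a solution of $\cS$.

Conversely, let $\sigma$ be a solution. Put $\hat\sigma(X)=\seq(\sigma(X))$, and take $A_e,B_e,x_e,y_e,z_e$ from Lemma~\ref{lem:local}. Let $F$ consist of the orbits of the segments outside $D$ that occur in the words $x_e,y_e,z_e$, together with the orbit of one segment of each further type that occurs outside $D$. Its size is bounded by a constant. Map all remaining orbits of segments into $F$, as in the proof of Lemma~\ref{lem:complete}. Then (i) holds. By Lemmas~\ref{lem:short} and~\ref{lem:local}, (ii) holds with $\theta(f)=f$.

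The two conditions can be tested independently. For (i) we use Theorem~\ref{thm:words}, with $x_e,y_e,z_e$ as additional coefficients.

Condition (ii) involves only $F$ and boundedly many letters of $D$. For $f\in F$, write $\theta(f)$ as a product of $2k^2$ variables that are required to be small. Factorize the relevant letters of $D$ into small coefficients by Lemma~\ref{lem:short}. Smallness and the equality $\mu(\theta(f))=\mu(f)$ are conditions on the $\mu$-values of the new variables. The requirements $\theta(\pi f)=\pi\theta(f)$ and $\theta(y_ez_e)=\theta(x_e)$ become boundedly many identities between bounded products of small traces.

Apply Levi's lemma to each of these identities. The resulting independence conditions depend only on $\mu$-values. Each resulting identity has a single small trace on one side, so all prefixes of both sides are small. By Section~\ref{sec:systems}, (ii) is therefore a finite disjunction of systems of rank less than $k$. These systems come from a finite list that does not depend on the input. So the induction hypothesis applies.

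For a successful guess, both tests return SLPs. Substituting the SLPs for $\theta$ into those for $\hat\sigma$ gives SLPs for a solution. \qed
\end{proof}

\section{Compressed equations in groups}\label{sec:groups}

Let $G$ be virtually cospecial, with $\cX$ and $H$ as in the definition. Finite covers of special complexes are special \cite{HW08}, so we may assume that $H$ is normal. The finite group $Q=G/H$ acts on $\cY=H\backslash\cX$, and hence on the set $\Sigma^{\pm1}$ of oriented hyperplanes. This action preserves $I$ and commutes with inversion. So $\dM(\Sigma^{\pm1},I)$ is a $\Pi$-monoid for $\Pi=Q\times\{\pm1\}$, where $(q,-1)$ acts by $t\mapsto q(t)^{-1}$.

Fix a vertex $o$ of $\cX$, with image $v_0$ in $\cY$. For $g\in G$, let $q_g$ be its image in $Q$, and let $t_g$ be the reduced trace that labels a geodesic from $o$ to $go$. Concatenating paths gives
\begin{equation}\label{eq:cocycle}
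t_{gh}=t_g\;q_g(t_h)\quad\text{in }\dG(\Sigma,I).
\end{equation}
For $q\in Q$, let $T_q$ be the set of reduced traces that label a path from $v_0$ to $qv_0$ in $\cY$. The $1$-skeleton of $\cY$ is a finite automaton. So $T_q$ is recognizable by (C1).

\begin{lemma}\label{lem:encode}
The map $g\mapsto(t_g,q_g)$ is a bijection from $G$ onto $\{(t,q)\mid q\in Q,\ t\in T_q\}$. On SLPs, this map and its inverse can be computed in polynomial time.
\end{lemma}

\begin{proof}
Clearly $t_g\in T_{q_g}$. Suppose $g$ and $h$ give the same pair. Then $go=ho$ by (C2), and $h^{-1}g\in H$. Since $H$ acts freely, $g=h$.

Given an SLP for $g$, use (S3) to attach to each generator $a$ in the word the image $q\in Q$ of the preceding prefix. Replace this occurrence of $a$ by a fixed word for $q(t_a)$. By \eqref{eq:cocycle}, the result represents $t_g$ in $\dG(\Sigma,I)$. We reduce it by \cite{LS07}.

For surjectivity and for the inverse map, choose a lift $\tilde v$ of each vertex $v$ of $\cY$, with $\tilde v_0=o$. For an edge $e$ from $v$ to $v'$, let $h_e\in H$ be such that the lift of $e$ starting at $\tilde v$ ends at $h_e\tilde v'$. Let $g_q$ be the element of the coset $q$ that maps $o$ to the chosen lift of $qv_0$. If $t\in T_q$ labels the path $e_1\cdots e_\ell$ from $v_0$ to $qv_0$, then $g=h_{e_1}\cdots h_{e_\ell}\,g_q$ satisfies $(t_g,q_g)=(t,q)$. By (C1) and (S3), we can compute an SLP for this product. \qed
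\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:main}.}
Using auxiliary variables, we turn $\Phi$ into a finite disjunction of conjunctions of conditions $x=yz$, $x=1$ and $x\ne1$. Consider one conjunction. Try all values $q_x\in Q$ for its unknowns, and introduce for each variable $x$ a trace variable $t_x$ with the constraint $t_x\in T_{q_x}$. For the input elements, Lemma~\ref{lem:encode} provides $q_x$ and an SLP for $t_x$.

The condition $x=1$ means that $q_x=1$ and $t_x=\varepsilon$. So it and its negation become recognizable constraints. By \eqref{eq:tripod} and \eqref{eq:cocycle}, the condition $x=yz$ means that $q_x=q_yq_z$ and that there are traces $p,u,v$ with
\[
t_y=up,\qquad q_y(t_z)=p^{-1}v,\qquad t_x=uv .
\]
By Section~\ref{sec:systems}, we obtain a finite disjunction of fixed systems over $\dM(\Sigma^{\pm1},I)$. We solve them by Theorem~\ref{thm:traces}, and translate a solution back to $G$ by Lemma~\ref{lem:encode}. \qed

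\section{The graph as part of the input}\label{sec:uniform}

\noindent\emph{Proof of Theorem~\ref{thm:hard}.}
We reduce from $3$-colorability of a graph $(V,E)$. The generators are $p_1,p_2,q_1,q_2$, and $a_{v,i},b_{v,i}$ for $v\in V$ and $1\le i\le3$. The independent pairs are exactly the following:
\begin{itemize}
\item $(p_l,a_{v,i})$ and $(q_l,b_{v,i})$, for all $l,v,i$;
\item $(a_{u,i},a_{v,j})$ and $(b_{u,i},b_{v,j})$, for $u\ne v$;
\item $(a_{u,i},b_{v,j})$, unless either $u=v$ and $i\ne j$, or $\{u,v\}\in E$ and $i=j$.
\end{itemize}
Put $A_i=\prod_va_{v,i}$, and consider the eleven equations
\[
[x,p_1]=[x,p_2]=1,\qquad
\bigl[\,[\,xA_1^{-1},\;s\,xA_2^{-1}s^{-1}],\;t\,xA_3^{-1}t^{-1}\bigr]=1
\]
with $s,t\in\{1,A_1,A_2\}$. The centralizer of a generator is generated by the generators that commute with it \cite{Ser89}. So the first two equations say that $x$ lies in the direct product of the free groups $F_v=\langle a_{v,1},a_{v,2},a_{v,3}\rangle$.

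Maximal cyclic subgroups of $F_v$ are malnormal. Hence, for nontrivial $g,h\in F_v$, the element $g$ cannot commute with all of $h$, $a_{v,1}ha_{v,1}^{-1}$ and $a_{v,2}ha_{v,2}^{-1}$. Applying this twice shows that the other nine equations hold if and only if, for each $v$, the $F_v$-coordinate of $x$ is one of $a_{v,1},a_{v,2},a_{v,3}$. So the solutions are the elements $x=\prod_va_{v,f(v)}$ with $f:V\to\{1,2,3\}$.

Eleven analogous equations force $y=\prod_vb_{v,f'(v)}$ for some map $f'$. Finally, add the equation $[x,y]=1$. It holds if and only if every letter of $x$ is independent of every letter of $y$. (For a dependent pair, retract onto the free group that it generates.) This says that $f=f'$ and that $f$ is a proper coloring. Only the coefficients of these $23$ equations depend on $(V,E)$. \qed

\section{Open problems}

Theorems~\ref{thm:main} and~\ref{thm:many} require the whole group to act on the cube complex. For an arbitrary finite extension of a compact special group we have proved only Theorem~\ref{thm:out}, and we leave open whether the other two theorems extend to such groups. We also do not know whether Theorem~\ref{thm:many} holds without the bound $d$ on the length of the equations, or whether Theorem~\ref{thm:main} holds for all first-order formulas. Finally, the degrees of our polynomials depend on the group and on the formula. It would be interesting to bound them by an absolute constant.

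\end{document}
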